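\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmrk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\area}{\operatorname{Area}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mass}{\mathbf{M}}
\newcommand{\cur}[1]{[\![#1]\!]}

\begin{document}

\title[Geometrostatic Manifolds and the Maximum Principle]{Almost Rigidity of Geometrostatic Manifolds\\ by the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use an explicit barrier function to locate every closed minimal surface in a geometrostatic manifold with well separated holes, and obtain a short proof, under weaker hypotheses, of the theorem of Sormani and Stavrov Allen on the intrinsic flat stability of the Positive Mass Theorem for these manifolds.
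\end{abstract}

\maketitle

\section{Introduction}

A geometrostatic manifold is determined by a finite set of holes $P=\{p_1,\dots,p_n\}\subset\R^3$ and by numbers $\alpha_i,\beta_i>0$. With $\delta$ the Euclidean metric and $\rho_i(x)=|x-p_i|$, it is
\begin{equation}
(M,g)=(\R^3\setminus P,\ \Psi^2\delta),\qquad \Psi=\chi\psi,
\end{equation}
where
\begin{equation}
\chi=1+\sum_{i=1}^n\frac{\alpha_i}{\rho_i}
\qquad\text{and}\qquad
\psi=1+\sum_{i=1}^n\frac{\beta_i}{\rho_i}.
\end{equation}
These are the initial data of Brill and Lindquist \cite{BL} for $n$ charged black holes. The scalar curvature is nonnegative, and the end $|x|\to\infty$ has ADM mass
\begin{equation}
m=\sum_{i=1}^n\mu_i,\qquad\text{where }\mu_i=\alpha_i+\beta_i .
\end{equation}
As in \cite{SS}, the separation factor $\sigma$ is the least of the numbers $|p_i|$ and $|p_i-p_j|$, $i\ne j$. We write $B_i$ for the open Euclidean ball $B_\delta(p_i,\mu_i)$.

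\begin{defn}\label{def-outer}
The outermost region $M'$ is the part of $M$ on or outside the outermost minimal surfaces, as seen from the end $|x|\to\infty$; see \cite[Lemma 4.1]{HI} and \cite[Definition 1.3]{SS}. Thus
\[
M'=\R^3\setminus\Omega,
\]
where $\Omega$ is a bounded open set containing $P$ whose boundary is a finite disjoint union of smooth closed minimal surfaces of $(M,g)$. No other property of $M'$ will be used. We denote the length distance of $(M',g)$ by $d$, and we equip its open balls $B_g(x,R)$ with the restriction of $d$.
\end{defn}

Our first theorem applies to all closed minimal surfaces, outermost or not.

\begin{thm}\label{thm-min}
Suppose that $m\le10^{-4}\sigma$. For each closed connected minimal surface $\Sigma$ in $(M,g)$ there is an index $i$ such that
\begin{equation}\label{eq-loc}
\left|1-\frac{\alpha_i\beta_i}{\rho_i^2}\right|\le\frac{7m}{\sigma}\qquad\text{on }\Sigma.
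\end{equation}
\end{thm}

\begin{cor}\label{cor-outer}
If $m\le10^{-4}\sigma$, then
\begin{equation}
X:=\R^3\setminus\bigcup_i B_i\ \subseteq\ M'\ \subseteq\
\R^3\setminus\bigcup_i B_\delta\big(p_i,\tfrac12\sqrt{\alpha_i\beta_i}\,\big).
\end{equation}
In particular $0\in X\subseteq M'$.
\end{cor}

Both statements are proven in Section~\ref{sec-min}. They sharpen \cite[Theorems 1.2 and 1.4]{SS}. The radius $\sqrt{\alpha_i\beta_i}$ is the expected one: Benko and Stavrov Allen \cite{BS} construct minimal surfaces near the holes by perturbing Reissner--Nordstr\"om horizons. For a fixed configuration with masses tending to zero, the outermost surfaces were located by Chru\'sciel and Mazzeo \cite{CM} and by Dahl and Larsson \cite{DL}, using barriers together with convergence arguments.

Lee and Sormani \cite{LeeS} conjectured that outermost regions with nonnegative scalar curvature and small mass, suitably centered, are close to Euclidean space in the intrinsic flat sense. They proved this under rotational symmetry, and graphs are treated in \cite{HLS,AP}. General stability theorems are due to Dong and Song \cite{DS} and Wang and Zhang \cite{WZ}, but these concern measured Gromov--Hausdorff convergence after a region has been removed; see the survey \cite{S}. The geometrostatic case is the main theorem of Sormani and Stavrov Allen \cite[Theorem 1.5]{SS}. In Section~\ref{sec-rigid} we prove it in the following form.

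\begin{thm}\label{thm-main}
Let $(M_k,g_k)$ be geometrostatic manifolds with outermost regions $M_k'$, ADM masses $m_k$ and separation factors $\sigma_k$. Assume that
\begin{equation}
m_k\to0\qquad\text{and}\qquad m_k\le10^{-4}\sigma_k\ \text{ for all large }k.
\end{equation}
Then $(M_k',g_k)$ converges to Euclidean space in the pointed intrinsic flat sense: for almost every $R>0$, the balls $B_{g_k}(0,R)\subset M_k'$ satisfy
\[
d_{\mathcal F}\big(B_{g_k}(0,R),B_\delta(0,R)\big)\to0 .
\]
\end{thm}

The theorem in \cite{SS} assumes that $m_k\to0$, that $m_k/\sigma_k\to0$, and that the distances of the holes from the origin accumulate only on a null set beyond some radius $R_0$. Its conclusion is for almost every $R>R_0$. It is therefore a special case of Theorem~\ref{thm-main}.

The only earlier proof we know is that of \cite{SS}. It locates the horizons by means of the Riemannian Penrose inequality, the Gauss--Bonnet theorem, curvature and injectivity radius estimates, the monotonicity formula, and an inversion of $M$. We replace all of these by the second derivative test, applied on $\Sigma$ first to
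\begin{equation}\label{eq-f}
f=5\sum_{j=1}^n\mu_j^{4/5}\rho_j^{1/5}
\end{equation}
and then to $\rho_i$. The resulting sharp location also reduces the volume estimate in the necks to a few lines.

The choice of $f$ is the main new idea. It is classical that functions whose Hessian has positive trace on every plane are barriers for minimal surfaces (see \cite{HL}), and so is the comparison with coordinate spheres (see \cite[Lemma 3.4]{CM}). From \cite{SS} we keep the plan of Section~\ref{sec-rigid}: remove balls about the holes, lead segments around them along arcs, and let the radius $R$ truncate long necks. Where \cite{SS} quotes a theorem of Lakzian and Sormani \cite{LakS}, we write down a linear homotopy, a variant of the fillings in \cite[Section 5]{SW} and in the appendix of \cite{HLS}.

Section~\ref{sec-ex} contains two examples, on which the proofs do not depend.

\section{Examples}\label{sec-ex}

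\begin{example}
For a single hole, the coordinate sphere of radius $\rho$ has area radius
\[
\rho\Psi=\rho+\mu+\alpha\beta/\rho ,
\]
which is least at the horizon $\rho=\sqrt{\alpha\beta}$. The neck $\sqrt{\alpha\beta}\le\rho\le\mu$ has area radius between $\mu$ and $3\mu$. Its length is at least $\mu\log(\mu/\sqrt{\alpha\beta})$, which is unbounded as $\beta\to0$. So the mass controls the width of a neck but not its volume.
\end{example}

\begin{example}
Let $M_k$ have holes at $(j/k,0,0)$ for $1\le j\le k^2$, with total mass $10^{-4}/k$ distributed in any way. Then $m_k/\sigma_k=10^{-4}$, and the distances of the holes from the origin accumulate at every $R>0$. Theorem~\ref{thm-main} covers this sequence, while \cite[Theorem 1.5]{SS} does not.
\end{example}

\section{Minimal Surfaces}\label{sec-min}

In this section we confine a closed minimal surface to a neighborhood of one hole and then find its radius. From now on
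\[
\eta:=m/\sigma\le10^{-4},
\]
so the balls $B_i$ have disjoint closures. All differential operators are Euclidean. We often use that $p_i$ is the nearest hole throughout $B_\delta(p_i,\sigma/2)$, and that
\begin{equation}\label{eq-near}
\text{if $p_i$ is a hole nearest to $x$, then }\rho_j(x)\ge\sigma/2\text{ for all }j\ne i.
\end{equation}

\subsection{The Minimal Surface Equation}

Let $\Sigma$ have Euclidean unit normal $\nu$ and mean curvature $H=\operatorname{div}_\Sigma\nu$. Its $g$-area is $\int_\Sigma\Psi^2$, so it is minimal in $(M,g)$ exactly when $H=-2\partial_\nu\log\Psi$. In that case every smooth function $u$ on $M$ satisfies
\begin{equation}\label{eq-lap}
\Delta_\Sigma u=\tr_{T\Sigma}\nabla^2u-H\,\partial_\nu u
=\tr_{T\Sigma}\nabla^2u+2\,(\partial_\nu\log\Psi)\,\partial_\nu u .
\end{equation}

\subsection{The Minimal Surface Stays Near One Hole}

\begin{prop}\label{prop-near}
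Every closed connected minimal surface $\Sigma$ in $(M,g)$ lies in $B_\delta(p_i,243\mu_i)$ for some $i$.
\end{prop}

Put $t_j=(\mu_j/\rho_j)^{4/5}$. The $j$th term $f_j=5\mu_j^{4/5}\rho_j^{1/5}$ of \eqref{eq-f} has gradient $t_j\nabla\rho_j$. We first check that the distant holes contribute little to $\nabla f$, however many there are.

\begin{lem}\label{lem-pack}
If $p_i$ is a hole nearest to $x\in\R^3$, then $\sum_{j\ne i}t_j(x)\le1/100$.
\end{lem}

\begin{proof}
Relabel so that $i=1$ and $\rho_1\le\rho_2\le\dots\le\rho_n$ at $x$. For $j\ge2$, the balls of radius $\sigma/2$ about $p_1,\dots,p_j$ are disjoint, and by \eqref{eq-near} they lie in $B_\delta(x,2\rho_j)$. Comparing volumes gives $\rho_j\ge\sigma j^{1/3}/4$. Since $\sum_{j\ge2}j^{-4/3}\le3$, H\"older's inequality yields
\[
\sum_{j\ge2}t_j\le m^{4/5}\Big(\sum_{j\ge2}\rho_j^{-4}\Big)^{1/5}
\le(3\cdot4^4)^{1/5}\eta^{4/5}\le4\eta^{4/5}<\frac1{100}.\qedhere
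\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-near}]
The Hessian of $f_j$ has eigenvalues $t_j/\rho_j$, $t_j/\rho_j$ and $-\frac45t_j/\rho_j$. Using also $\chi,\psi\ge1$, we have
\begin{equation}\label{eq-three}
\tr_{T\Sigma}\nabla^2f\ge\frac15\sum_j\frac{t_j}{\rho_j},\qquad
|\nabla f|\le\sum_jt_j,\qquad
|\nabla\log\Psi|\le\sum_j\frac{\mu_j}{\rho_j^2}.
\end{equation}

Let $x$ maximize $f$ on $\Sigma$, and let $p_i$ be a hole nearest to $x$. Suppose that $\rho_i(x)\ge32\mu_i$. Then at $x$ we have $\sum_jt_j\le\frac1{16}+\frac1{100}<\frac1{10}$ by Lemma~\ref{lem-pack}. In particular $\mu_j/\rho_j=t_j^{5/4}\le t_j$ for all $j$, so \eqref{eq-lap} and \eqref{eq-three} give
\[
\Delta_\Sigma f(x)\ge\Big(\frac15-2\sum_jt_j\Big)\sum_j\frac{t_j}{\rho_j}>0 .
\]
This is impossible at a maximum. Hence $\rho_i(x)<32\mu_i$, that is, $f_i(x)<10\mu_i$.

Now let $y$ be any point with $\rho_i(y)=243\mu_i$, so that $f_i(y)=15\mu_i$. The segment from $x$ to $y$ is shorter than $275\mu_i$. It lies in $B_\delta(p_i,\sigma/2)$, where the gradient of $\sum_{j\ne i}f_j$ has length at most $1/100$ by Lemma~\ref{lem-pack}. Therefore
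\[
f(y)-f(x)>5\mu_i-\tfrac{275}{100}\mu_i>0,
\]
and $y\notin\Sigma$. The connected surface $\Sigma$ contains $x$ and misses the sphere $\rho_i=243\mu_i$, so it lies inside that sphere.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-min} and Corollary~\ref{cor-outer}}

Fix $i$, and drop this index from $\rho_i,\alpha_i,\beta_i$. Write $\chi=a+\alpha/\rho$ and $\psi=b+\beta/\rho$, so that
\begin{equation}\label{eq-expand}
\rho\Psi=\rho\,ab+\alpha b+\beta a+\frac{\alpha\beta}{\rho}.
\end{equation}
By \eqref{eq-near}, on $B_\delta(p_i,\sigma/2)$ we have
\begin{equation}\label{eq-ab}
a,b\ge1,\qquad a+b\le2+2\eta,\qquad|\nabla a|+|\nabla b|\le4\eta/\sigma .
\end{equation}
It follows that $1\le ab\le1+3\eta$ there, and that $\rho a+\alpha$ and $\rho b+\beta$ are at most $\sigma$. Differentiating \eqref{eq-expand} radially, we obtain
\begin{equation}\label{eq-radial}
\Big|\partial_\rho(\rho\Psi)-\Big(1-\frac{\alpha\beta}{\rho^2}\Big)\Big|
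=\big|ab-1+(\rho b+\beta)\partial_\rho a+(\rho a+\alpha)\partial_\rho b\big|\le7\eta .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-min}]
By Proposition~\ref{prop-near}, $\Sigma\subset B_\delta(p_i,\sigma/2)$ for some $i$. At a critical point of $\rho=\rho_i$ on $\Sigma$ we have $\nu=\pm\nabla\rho$, and \eqref{eq-lap} reads
\[
\Delta_\Sigma\rho=\frac2\rho+2\,\partial_\rho\log\Psi=\frac{2\,\partial_\rho(\rho\Psi)}{\rho\Psi}.
\]
Thus $\partial_\rho(\rho\Psi)\le0$ where $\rho$ is largest on $\Sigma$, and $\partial_\rho(\rho\Psi)\ge0$ where it is smallest. By \eqref{eq-radial}, the quantity $1-\alpha\beta/\rho^2$ is at most $7\eta$ at the first point and at least $-7\eta$ at the second. It increases with $\rho$, so \eqref{eq-loc} holds on all of $\Sigma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-outer}]
By Theorem~\ref{thm-min}, each component of $\partial\Omega$ lies in one of the annuli
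\[
\big\{\tfrac12\sqrt{\alpha_i\beta_i}<\rho_i<2\sqrt{\alpha_i\beta_i}\,\big\}\subset B_i .
\]
So the connected sets $X$ and $B_\delta(p_i,\frac12\sqrt{\alpha_i\beta_i})$ miss $\partial\Omega$, and each is either contained in $\Omega$ or disjoint from it. The set $X$ is unbounded, so it is disjoint from $\Omega$. The ball contains $p_i\in\Omega$, so it lies in $\Omega$. Finally $0\in X$ because $|p_i|\ge\sigma>\mu_i$.
\end{proof}

\begin{rmrk}
The inclusions of \cite[Theorems 1.2 and 1.4]{SS} follow, with $C_1=500$ and $\gamma_i=\mu_i$. For the inner radius, note that $\alpha_i\beta_i/\mu_i\le\frac12\sqrt{\alpha_i\beta_i}$. For the outer radius, a component $\Sigma_i$ of $\partial\Omega$ enclosing $p_i$ lies in $B_i$, and it projects radially onto $\partial B_i$. As $\Psi\ge\mu_i/\rho_i$, this gives $\area_g(\Sigma_i)\ge4\pi\mu_i^2$.
\end{rmrk}

\section{Almost Rigidity of the Positive Mass Theorem}\label{sec-rigid}

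In this section we deduce Theorem~\ref{thm-main} from Corollary~\ref{cor-outer}. The letter $C$ denotes universal constants.

\subsection{A Review of the Intrinsic Flat Distance}

By the definition of Sormani and Wenger \cite{SW}, $d_{\mathcal F}(M_1,M_2)$ is the infimum of $\mass(S)+\mass(T)$ over all distance preserving embeddings of $M_1$ and $M_2$ into a complete metric space $Z$, and all integral currents $S,T$ in $Z$ with
\[
\cur{M_1}-\cur{M_2}=S+\partial T .
\]
Here $\cur{\,\cdot\,}$ is the current of integration, and its mass $\mass$ is the Riemannian volume.

We use two basic facts about currents from \cite{AK}. First, an $L$-Lipschitz map pushes integral $q$-currents forward to integral $q$-currents, commutes with $\partial$, and multiplies mass by at most $L^q$. Second, by slicing, $\cur{B_g(0,R)}$ is an integral current for almost every $R$. We call such radii admissible; they are the radii for which $d_{\mathcal F}$ is defined.

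\subsection{The Main Estimate}

Let $M_1=B_g(0,R)\subset M'$ with the distance $d$, and let $M_2=B_\delta(0,R)$ with the Euclidean distance.

\begin{prop}\label{prop-main}
If $R$ is admissible and $m\le10^{-4}\min\{\sigma,R\}$, then
\[
d_{\mathcal F}(M_1,M_2)\le C\,(R^3+R^4)\sqrt{m/R}.
\]
\end{prop}

The proof rests on one lemma about lengths and one about volumes.

\subsection{Estimating Lengths}

Let $U=\sum_j\mu_j/\rho_j=\chi+\psi-2$. Then $1+U\le\Psi\le(1+U/2)^2$ on $M$. On $X$ we have $U\le1+2\eta\le2$ by \eqref{eq-near}, and so
\begin{equation}\label{eq-X}
\Psi\le4\quad\text{and}\quad\Psi\le1+2U\qquad\text{on }X.
\end{equation}

\begin{lem}\label{lem-length}
For $x,y\in X$ we have $|x-y|\le d(x,y)\le7|x-y|$ and
\begin{equation}\label{eq-length}
d(x,y)\le|x-y|+8\sqrt{m|x-y|}+4\pi m .
\end{equation}
\end{lem}

\begin{proof}
The lower bound holds because $\Psi\ge1$. In the segment $[x,y]$, replace each chord of a ball $B_i$ by a shortest arc of $\partial B_i$ with the same endpoints. The new path lies in $X\subseteq M'$ and has Euclidean length at most $\frac\pi2|x-y|$. By \eqref{eq-X}, $d(x,y)\le2\pi|x-y|\le7|x-y|$.

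The arcs have total $g$-length at most $4\pi\sum_i\mu_i=4\pi m$. The straight part $I=[x,y]\cap X$ has $g$-length at most $|x-y|+2\int_IU$. By the Cauchy--Schwarz inequality, \eqref{eq-length} will follow once we show that $\int_IU^2\le16m$.

Split off from $U$ the term of a nearest hole. The other holes are at distance at least $\sigma/2\ge m$, and applying Cauchy--Schwarz to their terms gives
\[
U^2\le2\sum_j\frac{\mu_j^2}{\rho_j^2}+2m\sum_{j:\ \rho_j\ge m}\frac{\mu_j}{\rho_j^2}.
\]
The integral of $\rho_j^{-2}$ over the part of a line where $\rho_j\ge r$ is at most $\int_\R\max\{r,|\tau|\}^{-2}\,d\tau=4/r$. We take $r=\mu_j$ in the first sum and $r=m$ in the second, and find $\int_IU^2\le8m+8m$.
\end{proof}

\subsection{Estimating Volumes}

\begin{lem}\label{lem-vol}
For every $i$ we have $\vol_g(M_1\cap B_i)\le C\mu_i^2R$.
\end{lem}

\begin{proof}
Let $s=\mu_i\log\rho_i$. Since $\Psi\ge\mu_i/\rho_i$, we have $|ds|_g\le1$ on $M$. Hence $|s-s(0)|<R$ on $M_1$.

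On $M'\cap B_i$ we have $\alpha_i\beta_i/\rho_i^2\le4$ by Corollary~\ref{cor-outer}. So \eqref{eq-expand} and \eqref{eq-ab} give
\[
\rho_i\Psi\le2\rho_i+2\mu_i+4\rho_i\le8\mu_i .
\]
In polar coordinates about $p_i$, the volume element on this set is therefore
\[
(\rho_i\Psi)^3\,\frac{d\rho_i}{\rho_i}\,d\omega\le8^3\mu_i^2\,ds\,d\omega .
\]
Integrating, we get $\vol_g(M_1\cap B_i)\le8^3\mu_i^2\cdot2R\cdot4\pi$.
\end{proof}

\subsection{The Proof of Proposition~\ref{prop-main}}

\begin{proof}
Set
\[
\lambda=12\sqrt{mR}\qquad\text{and}\qquad W=X\cap\bar B_\delta(0,R-\lambda).
\]
Then $m\le\lambda<R$, and $W$ is a compact set containing $0$. Since $8\sqrt2+4\pi/100<12$, Lemma~\ref{lem-length} shows that
\begin{equation}\label{eq-lambda}
0\le d(x,y)-|x-y|<\lambda\qquad\text{for all }x,y\in W.
\end{equation}
Taking $y=0$ gives $W\subset M_1$, and $M_1\subset M_2$ as sets because $\Psi\ge1$.

A point of $M_2\setminus W$ lies either in some $B_i$ or in $X\cap\{R-\lambda<|x|<R\}$. The latter set has Euclidean volume at most $4\pi R^2\lambda$, and $\Psi\le4$ on it. By Lemma~\ref{lem-vol},
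\begin{equation}\label{eq-excess}
\vol_g(M_1\setminus W)+\vol_\delta(M_2\setminus W)\le C(R^2\lambda+m^2R+m^3)\le CR^2\lambda .
\end{equation}
The Euclidean perimeter of $W$ is at most $4\pi R^2+4\pi\sum_i\mu_i^2\le8\pi R^2$. In particular $\cur W$ is an integral current.

Define $\Phi:[0,\lambda]\times W\to\ell^\infty(W)$ by
\[
\Phi(t,x)(w)=\Big(1-\frac t\lambda\Big)|x-w|+\frac t\lambda\,d(x,w),\qquad w\in W.
\]
This map is $7$-Lipschitz in $x$ by Lemma~\ref{lem-length} and $1$-Lipschitz in $t$ by \eqref{eq-lambda}. So it is $8$-Lipschitz for the Euclidean distance of $\R^4$. Its ends $\Phi(\lambda,\cdot)$ and $\Phi(0,\cdot)$ are the Kuratowski embeddings of $W\subset M_1$ and of $W\subset M_2$, and they preserve the respective distances.

Attach the completion of $M_1$ to $\ell^\infty(W)$ along the first embedding, and then that of $M_2$ along the second. Gluing complete metric spaces along isometric compact subsets preserves the distances in each piece and gives a complete space. In the resulting space $Z$, let
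\begin{align*}
T&=\Phi_\#\big(\cur{0,\lambda}\times\cur W\big),\\
S&=\Phi_\#\big(\cur{0,\lambda}\times\partial\cur W\big)+\cur{M_1\setminus W}-\cur{M_2\setminus W}.
\end{align*}
The formula for the boundary of a product gives $\cur{M_1}-\cur{M_2}=S+\partial T$. With \eqref{eq-excess} we conclude that
\begin{align*}
d_{\mathcal F}(M_1,M_2)&\le8^4\lambda\cdot\tfrac43\pi R^3+8^3\lambda\cdot8\pi R^2+CR^2\lambda\\
&\le C\,(R^3+R^4)\sqrt{m/R}.\qedhere
\end{align*}
\end{proof}

\subsection{The Proof of Theorem~\ref{thm-main}}

\begin{proof}
Almost every $R>0$ is admissible for all large $k$ at once, since a countable union of null sets is null. Fix such an $R$. For large $k$ we have $m_k\le10^{-4}\min\{\sigma_k,R\}$, and Proposition~\ref{prop-main} gives
\[
d_{\mathcal F}\big(B_{g_k}(0,R),B_\delta(0,R)\big)\le C\,(R^3+R^4)\sqrt{m_k/R}\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{rmrk}
The centers and the volumes are controlled as well. The two centers are at distance at most $\lambda$ in $Z$. By \eqref{eq-X} we have $0\le\int_W(\Psi^3-1)\le C\int_{M_2}U\le CmR^2$, so \eqref{eq-excess} gives $|\vol_g(M_1)-\vol_\delta(M_2)|\le CR^2\lambda$.
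\end{rmrk}

\end{document}
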